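\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\F{\mathscr F}
\def\Sp{\mathfrak S}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\J{\mathcal J}
\def\d{\,\mathrm d}
\def\e{\mathrm e}

\begin{document}
\title{Explicit formula for Schr\"odinger wave operators on the half-line: necessary and sufficient conditions for a Schatten class remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wave operator of a Schr\"odinger operator on the half-line is the sum of an explicit term, built from the scattering operator and the generator of dilations, and a remainder. For every $0<p<\infty$ we determine all locally integrable potentials $v$ for which the wave operators exist and the remainder is in the Schatten class $\Sp_p$. In particular, the remainder is Hilbert--Schmidt exactly when $v=-V'$ with $\int_0^\infty xV(x)^2\d x<\infty$, and it is trace class only when $v=0$. For integrable potentials with a finite first moment we also find the asymptotics of its singular values. The proofs rest on triangular factorization of Hankel operators and on a comparison with free solutions, one scale at a time.
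\end{abstract}

\section{Introduction}

Let $H_0$ be the Dirichlet Laplacian on $\R_+$ and let $H=H_0+v(X)$ for a real potential $v$. Scattering for this pair is described by the wave operators and the scattering operator,
$$
W_\pm:=\mathop{\rm s\text{-}lim}_{t\to\pm\infty}\e^{itH}\e^{-itH_0},\qquad S:=W_+^*W_- .
$$
Once they are known to exist, one may ask how much of $W_-$ is determined by $S$. Kellendonk and Richard \cite{KR} showed, for sufficiently decaying potentials on the line, that $W_-$ differs by a compact operator from an explicit expression in $S$ and the generator of dilations. They used this to read Levinson's theorem as an index theorem. On the half-line the formula is
\begin{equation}\label{formula}
W_-={\bf 1}+\phi(A)(S-{\bf 1})+K,\qquad \phi(A):=(i\e^{\pi A}+1)^{-1},
\end{equation}
where $[\e^{-itA}f](x)=\e^{t/2}f(\e^tx)$. Inoue \cite{I} proved that $K$ is Hilbert--Schmidt if
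\begin{equation}\label{power}
|v(x)|\le C(1+x)^{-\rho}\quad\text{for some }\rho>2.
\end{equation}

Our purpose is to replace this sufficient condition by a necessary and sufficient one, and to do so in every Schatten class $\Sp_p$. We only assume that $v$ is real and belongs to $L^1_{\rm loc}[0,\infty)$. The operator $H$ is the self-adjoint realization of $\tau:=-\mathrm d^2/\mathrm dx^2+v$ with the Dirichlet condition at $0$; if a boundary condition is needed at infinity, we fix any one. Whenever $W_\pm$ exist, \eqref{formula} serves as the definition of $K$.

\begin{theorem}\label{HS}
The wave operators exist and $K$ is Hilbert--Schmidt if and only if $v=-V'$ for a function $V$ such that
$$
\int_0^\infty x\,V(x)^2\d x<\infty .
$$
\end{theorem}

This contains the result of \cite{I}. It also covers $x^{-2}(\ln x)^{-\gamma}$ for $\gamma>1/2$, as well as $x^\beta\sin x^\alpha$ for $\alpha>0$ and $\beta<\alpha-2$, which need be neither integrable nor bounded. Here and in other examples the potential is specified for large $x$ only.

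For general $p$, let $\Phi(x,\cdot,k)$ be the solution of $\tau u=k^2u$ with $u(x)=0$ and $u'(x)=1$, and set
$$
\Delta(x,y,k):=k\,\Phi(x,y,k)-\sin k(y-x).
$$
This quantity depends only on the values of $v$ between $x$ and $y$.

\begin{theorem}\label{main}
For $1<p<\infty$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] The wave operators exist and $K\in\Sp_p$.
\item[\rm(b)] There is a measurable family of solutions $\theta(\cdot,k)$ of $\tau u=k^2u$, defined for a.e.\ $k>0$, such that $\Im(\overline\theta\theta')=k$ and $\theta(x,k)-\e^{ikx}\in L^p(\R_+\times\R_+)$.
\item[\rm(c)] $\displaystyle\int_1^\infty\frac{\mathrm dx}{x}\int_x^{2x}\mathrm dy\int_0^\infty|\Delta(x,y,k)|^p\d k<\infty$.
\end{itemize}
For $0<p\le1$, condition {\rm(a)} holds only if $v=0$.
\end{theorem}

Condition (c) is nonlinear in $v$. It can be linearized for $p\le2$, but not in general. Let $\B_p$ be the space of locally bounded functions $f$, defined for large $x$, such that for some $j_0$
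$$
\sum_{j\ge j_0}2^j\int_\R\Bigl|\int_{2^j}^{2^{j+1}}f(y)\e^{iky}\d y\Bigr|^p\d k<\infty .
$$

\begin{theorem}\label{explicit}
\begin{itemize}
\item[\rm(i)] For $1<p\le2$, {\rm(a)} holds if and only if $v=-V'$ with $V\in\B_p$.
\item[\rm(ii)] If $v$ has constant sign for large $x$ and $1<p<\infty$, then {\rm(a)} holds if and only if $\int_1^\infty x^{p-1}\bigl(\int_x^\infty|v|\bigr)^p\d x<\infty$.
\item[\rm(iii)] For each $p>2$, the condition in {\rm(i)} is neither necessary nor sufficient for {\rm(a)}, even among potentials with $v(x)=O(x^{-3/2})$.
\end{itemize}
\end{theorem}

Theorem \ref{HS} is the case $p=2$ of (i). By (ii), the potential $x^{-2}(\ln x)^{-\gamma}$ with $\gamma>0$ has $K\in\Sp_p$ exactly when $p>\max(1,1/\gamma)$. The last result gives the precise size of the singular values $s_n(K)$ for a class of potentials which includes \eqref{power}.

\begin{theorem}\label{weyl}
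If $\int_0^\infty(1+x)|v(x)|\d x<\infty$, then
$$
\lim_{n\to\infty}n\,s_n(K)=\frac1{2\pi}\int_0^\infty\Bigl|\int_x^\infty v(y)\d y\Bigr|\d x .
$$
\end{theorem}

We do not characterize the potentials for which $K$ is merely compact. The boundedness of the Riesz projection and of triangular truncation, on which we rely, fails at $p=\infty$.

The condition in Theorem \ref{HS} is familiar from the strong Szeg\H o theorem. Ryckman \cite{Ry} characterized the spectral measures of Jacobi matrices whose tail sums satisfy its discrete version. Golinskii, Kheifets, Peherstorfer and Yuditskii \cite{GKPY} related the analogous class of CMV matrices to Hankel operators and transformation operators, and Denisov \cite{D} treats Krein systems. Bessonov and Denisov \cite{BD1,BD2} described the Szeg\H o class by local conditions on the coefficients and by the existence of wave operators; condition (c) is in the spirit of their work. The existence of wave operators for oscillating potentials is an old subject, see \cite{MS}. The results above concern the size of $K$. We borrow the derivation of the main term from \cite{I}, and we use Marchenko's equation \cite{M}, Peller's theorem \cite{P} and the factorization theory of Gohberg and Krein \cite{GK}.

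The main difficulty is that no decay of $v$ is available, so that Jost solutions cannot be obtained by iteration. Starting from (a), we build the transformation operator directly out of $W_-$, by means of finite propagation speed. Starting from (c), we show that on each interval $[\ell,2\ell]$ the space of solutions is close to the free one, and we then join these intervals together.

Section 2 collects the tools. In Section 3 we set up formula \eqref{formula} for general potentials. Section 4 deals with bound states, the transformation operator and Levinson's theorem. Theorem \ref{main} is proved in Section 5 for $p>1$. Its last assertion and Theorem \ref{explicit} are proved in Section 6, and Theorem \ref{weyl} in Section 7.

\section{Preliminaries}

Unless stated otherwise, $1<p<\infty$. We write $P_b$ for multiplication by the indicator of $(b,\infty)$, and $\widehat g(x):=\int g(k)\e^{ikx}\d k$. A nonnegative function is said to be in $\M_p$ if, for large $x$, it has a nonincreasing majorant in $L^p$. Such a function is $o(x^{-1/p})$.

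\paragraph{Solutions.}
Let $\xi$ and $\varphi$ solve $\tau u=\zeta^2u$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. The usual Volterra iteration shows that, for $x,y$ in a bounded interval, $(1+|\zeta|)\Phi(x,y,\zeta)$ and the first derivatives of $\Phi$ in $x$ and $y$ are $O(\e^{|y-x||\Im\zeta|})$, and that $\Delta=O(1/k)$ for real $k\to\infty$. So $\Delta(x,y,\cdot)$ is an odd entire function of exponential type at most $\ell=|y-x|$ which belongs to $L^p(\R)$. The inequalities of Nikolskii and Bernstein give
\begin{equation}\label{bern}
|\Delta(x,y,\zeta)|\le C\ell^{1/p}\|\Delta(x,y,\cdot)\|_p\,\min(1,\ell|\zeta|)\,\e^{\ell|\Im\zeta|},
\end{equation}
with $C$ depending only on $p$. Every solution $u$ with real $\zeta=k$ satisfies
\begin{equation}\label{wedge}
\Im(\overline uu')\,\Phi(x,y,k)=\Im\bigl(\overline{u(x)}u(y)\bigr),
\end{equation}
and, for $0\le c<b$,
\begin{equation}\label{local}
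\sup_{x\le b}\Bigl(|u-\e^{ikx}|+\frac{|u'-ik\e^{ikx}|}{1+|k|}\Bigr)\le C_{b,c}\Bigl(\|u-\e^{ikx}\|_{L^p(c,b)}+\frac1{1+|k|}\Bigr).
\end{equation}
Indeed, for the solution with Cauchy data $(1,ik)$ the left side is $O(1/(1+|k|))$. On the space of solutions, the two norms involved are equivalent uniformly in $k$.

Let $M$ be the Weyl function of $H$, so that $\xi+M(\zeta^2)\varphi\in L^2(\R_+)$ for $\zeta^2\notin\sigma(H)$. The map $f\mapsto\widetilde f:=\int f\varphi\d x$ diagonalizes $H$, and the absolutely continuous part of the spectral measure $\varrho$ has density $\pi^{-1}\Im M(E+i0)$. As $f$ runs through $L^2(0,b)$, the function $\zeta\widetilde f(\zeta)$ runs through all odd entire functions of type at most $b$ that lie in $L^2(\R)$, see \cite{M,Re}. Hence $\cos(t\sqrt H)$ maps $L^2(0,b)$ into $L^2(0,b+|t|)$. We call this finite propagation speed.

\paragraph{Hankel and triangular operators.}
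We denote by $\HH^p$ and $N^+$ the Hardy space and the Smirnov class of the upper half-plane $\C_+$, see \cite{Ga}. The algebra $N^+$ contains $\HH^p$, $\HH^\infty$ and all analytic functions with nonnegative imaginary part, and $N^+\cap L^p(\R)=\HH^p$. For $f\in\HH^p$ one has $|f(\zeta)|\le C(\Im\zeta)^{-1/p}\|f\|_p$. Let $\Pi_-$ be the Riesz projection which annihilates $\HH^p$, and let $[Jf](k):=f(-k)$.

For $\sigma\in L^\infty(\R)$, let $F:=\widehat\sigma/2\pi$ and let $\Gamma$ be the Hankel operator on $L^2(\R_+)$ with kernel $F(x+y)$. For $x>0$ put
$$
\Gamma_xf:=J\Pi_-(\e^{2ikx}\sigma f),\qquad b_x(k):=\int_0^\infty F(2x+u)\e^{iku}\d u .
$$
More precisely, $b_x$ is the element of $\HH^p$, if there is one, whose inverse Fourier transform agrees with $F(2x+\cdot)$ on $\R_+$. If $\sigma\in L^p$, then $b_x=J\Pi_-(\e^{2ikx}\sigma)$. By the theorems of Nehari and M.~Riesz, the norm of $\Gamma_x$ on $\HH^p$ is at most $C_p\|P_x\Gamma P_x\|$, and $\|b_y\|_p\le C_p\|b_x\|_p$ for $y\ge x$.

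Peller's theorem \cite[Ch.~6]{P} states that $\|\Gamma\|_{\Sp_p}^p\asymp\sum_{j\in\Z}2^j\|\widehat{\chi_jF}\|_p^p$, where $(\chi_j)$ is a smooth dyadic partition of unity on $\R_+$. By M.~Riesz's theorem and Hardy's inequality, this is the same as
\begin{equation}\label{peller}
\|\Gamma\|_{\Sp_p}^p\asymp\int_0^\infty\|b_x\|_p^p\d x .
\end{equation}
It also follows that kernels $F\in C_{\rm c}^\infty(\R_+)$ are dense among the Hankel operators in $\Sp_p$.

An operator $Y$ is \emph{upper triangular} if $P_bY=P_bYP_b$ for all $b$, and \emph{lower triangular} if $Y^*$ is upper triangular. We need two facts from \cite{GK}. First, compact triangular operators are quasinilpotent. Second, by Matsaev's theorem, the truncation $\T$ of a kernel to $\{y>x\}$ defines a bounded projection in $\Sp_p$. It fixes the upper triangular elements and annihilates the lower triangular ones.

The next lemma identifies two forms of Marchenko's equation.

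\begin{lemma}\label{march}
Let $\Gamma\in\Sp_p$ be a Hankel operator with real kernel. If $x_0$ is large enough, the equations
\begin{equation}\label{twoeq}
Z=\T\bigl(({\bf 1}+Z)P_{x_0}\Gamma\bigr),\qquad \mu_x=b_x+\Gamma_x\mu_x\quad(x\ge x_0)
\end{equation}
have unique solutions $Z\in\Sp_p$ and $\mu_x\in\HH^p$. The map $x\mapsto\mu_x$ is continuous, $J\mu_x=\overline{\mu_x}$, and $\|\mu_x\|_p\in\M_p$. For $g\in L^2\cap L^{p'}(\R)$ and a.e.\ $x>x_0$,
\begin{equation}\label{symbol}
[Z\widehat g](x)=\int_\R\e^{ikx}\mu_x(k)g(k)\d k .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|P_{x_0}\Gamma\|\to0$, for large $x_0$ the linear parts of the equations have norm less than $1/2$ in $\Sp_q$ and in $\HH^q$, for both $q=p$ and $q=2$. This gives existence, uniqueness and $\|\mu_x\|_p\le2\|b_x\|_p\in\M_p$. If $F\in C^\infty_{\rm c}(\R_+)$, the first equation reads
\begin{equation}\label{kerneq}
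Z(x,y)=F(x+y)+\int_x^\infty Z(x,z)F(z+y)\d z,\qquad y>x>x_0 .
\end{equation}
The second is its Fourier transform, with $\mu_x(k)=\int_x^\infty Z(x,y)\e^{ik(y-x)}\d y$. All assertions then hold. The general case follows by density, because $Z$ and, uniformly in $x\ge x_0$, $\mu_x$ depend continuously on $\Gamma\in\Sp_p$.
\end{proof}

The following elementary fact will be used twice.

\begin{lemma}\label{orbit}
Let $\Lambda=\diag(1,\lambda)$ with $0<\lambda\ne1$. Let $L_j$ be lines through the origin of $\R^2$ such that the angle between $L_{j+1}$ and $\Lambda L_j$ tends to $0$. Then $L_j$ converges to one of the coordinate axes.
\end{lemma}

\begin{proof}
We may assume $\lambda>1$. The angle $t_j\in[0,\pi/2]$ between $L_j$ and the second axis satisfies $t_{j+1}=f(t_j)+o(1)$, where $f(t)=\arctan(\lambda^{-1}\tan t)$. If $t_j\not\to\pi/2$, there is $0<c<\pi/2$ with $t_j\le c$ infinitely often. On $[0,c]$ we have $f(t)\le\gamma t$ with $\gamma<1$. So the sequence eventually stays in $[0,c]$, and then $t_{j+1}\le\gamma t_j+o(1)$ forces $t_j\to0$.
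\end{proof}

\section{Formula for the wave operator $W_-$}

Suppose that $w=|w|\e^{i\eta}$ is a measurable, nonvanishing function on $\R_+$ such that
\begin{equation}\label{density}
\Im M(k^2+i0)=k|w(k)|^{-2}\quad\text{for a.e. }k>0 .
\end{equation}
Extend $\eta$ as an odd function and set $s:=\e^{-2i\eta}$. We denote integral operators and their kernels by the same letter, and define on $L^2(\R_+)$
$$
U(x,k):=\sqrt{\frac2\pi}\,\frac{k\varphi(x,k)}{|w(k)|},\qquad G(x,k):=\sqrt{\frac2\pi}\,\sin\bigl(kx-\eta(k)\bigr),\qquad R:=U-G .
$$
By \eqref{density}, $U$ is an isometry onto the positive energy part of the absolutely continuous subspace of $H$, and $HU=Uk^2$. In terms of the Fourier sine and cosine transforms, $G=\F_s\cos\eta-\F_c\sin\eta$, whence
\begin{equation}\label{Gid}
G\e^{-i\eta}=\F_s+\tfrac1{2i}(\F_c+i\F_s)(s-1).
\end{equation}
We also recall from \cite[Sect.~3]{I} that $\frac1{2i}(\F_c\F_s+i)=\phi(A)$.

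\begin{lemma}\label{stat}
If $W_\pm$ exist, there is $w$ satisfying \eqref{density} such that
\begin{equation}\label{KR}
W_\mp=U\e^{\mp i\eta}\F_s,\qquad S=\F_ss\F_s,\qquad K=R\e^{-i\eta}\F_s .
\end{equation}
Conversely, if $R$ is compact for some $w$ satisfying \eqref{density}, then $W_\pm$ exist and \eqref{KR} holds.
\end{lemma}

\begin{proof}
If $W_-$ exists, the density of $\varrho$ is positive a.e.\ on $\R_+$, and \eqref{density} defines $|w|$. The isometry $U^*W_-\F_s$ commutes with $k^2$, so it is multiplication by a unimodular function $\e^{-i\eta}$. Complex conjugation gives the formula for $W_+$, and \eqref{Gid} gives the one for $K$.

Conversely, let $g\in L^2(\R_+)$ and $t\to-\infty$. Then $R\e^{-itk^2}g\to0$ by compactness, and $(\F_c+i\F_s)\e^{-itk^2}g\to0$ by non-stationary phase and density. So \eqref{Gid} gives $\e^{-itH}U\e^{-i\eta}g-\e^{-itH_0}\F_sg\to0$, that is, $W_-=U\e^{-i\eta}\F_s$. Conjugation gives $W_+$.
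\end{proof}

Thus $K$ and $R$ have the same singular values. It will be enough to control $R$ far from the origin.

\begin{lemma}\label{near}
Assume \eqref{density}. If $P_dR\in\Sp_p$ for some $d>0$, then $R\in\Sp_p$.
\end{lemma}

\begin{proof}
Put $u^*(k):=\sup_{y\le3d}|U(y,k)|\le Ck(1+k)^{-1}|w(k)|^{-1}$. We first note that
\begin{equation}\label{ustar}
\sup_{n\ge0}\|u^*\|_{L^2(n,n+1)}<\infty .
\end{equation}
Each term is finite since $\varrho$ is locally finite. For large $n$, the function $f=1_{(0,1)}\sin nx$ satisfies $|k\widetilde f(k)|\ge1/4$ on $[n,n+1]$, and $\|U^*f\|\le1$ gives a uniform bound.

For $0<x<d$ let $Y(x,k):=R(x,k)-2\cos(kd)R(x+d,k)+R(x+2d,k)$. The last two terms define operators in $\Sp_p$, so it suffices to prove $Y\in\Sp_p$. Since $\partial_x^2R+k^2R=vU$,
\begin{align*}
Y(x,k)&=\int_x^{x+2d}\frac{\sin k(d-|y-x-d|)}{k}\,v(y)U(y,k)\d y,\\
\partial_xY(x,k)&=\int_x^{x+2d}\sgn(y-x-d)\cos k(d-|y-x-d|)\,v(y)U(y,k)\d y .
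\end{align*}
By \eqref{ustar}, $Y(0,\cdot)\in L^2$. For fixed $y$, the last integrand is a sum of four kernels $1_I(x)\e^{\pm ikx}\omega(k)$, where $I\subset(0,d)$ is an interval and $|\omega|\le|v(y)|u^*$. The Plancherel--P\'olya inequality and \eqref{ustar} bound their operator norms by $C|v(y)|$. Hence $\partial_xY$ is bounded, and $Y$ maps $L^2(\R_+)$ boundedly into the first Sobolev space on $(0,d)$. Therefore $s_n(Y)=O(1/n)$.
\end{proof}

\section{Bound states and Levinson's theorem}

Throughout this section we assume that $W_\pm$ exist, and $w$ is as in Lemma \ref{stat}.

\begin{proposition}\label{finite}
If $K$ is compact, then the projection ${\bf 1}-UU^*$ has finite rank.
\end{proposition}

\begin{proof}
Let $\widetilde G:=\F_c\cos\eta+\F_s\sin\eta$. The kernel of $\F_s\F_c$ is $\frac1\pi\bigl(\frac1{k+l}+\mathrm{p.v.}\frac1{k-l}\bigr)$. A direct computation gives
$$
G^*G={\bf 1}+D_--D_+,\qquad \widetilde G^*\widetilde G={\bf 1}+D_-+D_+,\qquad GG^*+\widetilde G\widetilde G^*=2,
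$$
where $D_\pm(k,l)=\frac{\sin(\eta(k)\pm\eta(l))}{\pi(k\pm l)}$. Since $U^*U={\bf 1}$, the operator $Q:=D_--D_+$ is compact. We claim that $D_+$ is compact too.

Let $J_j:=[2^j,2^{j+2}]$ for $j\in\Z$. The norm of $1_{J_j}Q1_{J_j}$ tends to $0$ as $|j|\to\infty$. Its commutator with $k^2$ has the kernel
$$
\tfrac2\pi\bigl(l\sin\eta(k)\cos\eta(l)-k\cos\eta(k)\sin\eta(l)\bigr),\qquad k,l\in J_j .
$$
This has rank at most two, so its Hilbert--Schmidt norm is $o(4^j)$. Put $z_j(k):=(\sin\eta(k),2^{-j}k\cos\eta(k))$, so that $1\le|z_j|\le4$ on $J_j$. We have shown that the mean square of $\det(z_j(k),z_j(l))$ over $J_j^2$ tends to $0$. Hence there are lines $L_j$ such that the mean square distance from $z_j(k)$ to $L_j$ over $J_j$ tends to $0$.

On $J_j\cap J_{j+1}$ we have $z_{j+1}=\diag(1,\frac12)z_j$, so Lemma \ref{orbit} applies as $j\to+\infty$ and as $j\to-\infty$. Let $\mathsf s_j$ and $\mathsf c_j$ be the root mean squares of $\sin\eta$ and $\cos\eta$ over $[2^j,2^{j+1}]$. At each end of $\Z$, either $\mathsf s_j\to0$ or $\mathsf c_j\to0$. The dyadic block $(i,j)$ of $D_+$ has Hilbert--Schmidt norm at most $C2^{-|i-j|/2}(\mathsf s_i\mathsf c_j+\mathsf c_i\mathsf s_j)$. So each block diagonal of $D_+$ is compact, and their norms are summable. This proves the claim.

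It follows that $G$ and $\widetilde G$ are isometries in the Calkin algebra. There ${\bf 1}-GG^*$ and ${\bf 1}-\widetilde G\widetilde G^*$ are nonnegative with sum zero, so both vanish. Thus ${\bf 1}-UU^*$ is compact.
\end{proof}

\begin{proposition}\label{transf}
Let $1\le p<\infty$ and $K\in\Sp_p$. Then all eigenvalues of $H$ are negative. There are an upper triangular $T\in\Sp_p$ and a Hankel operator $\Gamma\in\Sp_p$ with real kernel such that
\begin{equation}\label{fact}
U=({\bf 1}+T)G,\qquad({\bf 1}+T)({\bf 1}-\Gamma)({\bf 1}+T)^*={\bf 1},
\end{equation}
${\bf 1}+T$ is invertible, and $T-({\bf 1}+T)\Gamma$ is lower triangular. Moreover,
\begin{equation}\label{inter}
\tau({\bf 1}+T)f=({\bf 1}+T)(-f'')\quad\text{on }\R_+,\qquad f\in C^\infty_{\rm c}(\R).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{finite}, the range of ${\bf 1}-UU^*$ is spanned by real orthonormal eigenfunctions $\psi_1,\dots,\psi_N$, with distinct eigenvalues $E_j$. Take real $f\in L^2(0,b)$ and $h\in C_{\rm c}^\infty(b,\infty)$, and put $h_t:=h(\cdot-t)$ for $t>0$. By finite propagation speed,
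$$
0=\langle\cos(t\sqrt H)f,h_t\rangle=\langle U^*f,\cos(tk)U^*h_t\rangle+\sum_j\cos(t\sqrt{E_j})\langle f,\psi_j\rangle\langle\psi_j,h_t\rangle .
$$
As $t\to\infty$, we have $R^*h_t\to0$, while $\cos(tk)G^*h_t\to\frac12G^*h$ weakly by the Riemann--Lebesgue lemma. The $\psi_j$ are linearly independent on $(0,b)$. Hence each limit
$$
\lambda_j(h):=\lim_{t\to\infty}2\cos(t\sqrt{E_j})\langle\psi_j,h_t\rangle
$$
exists and is $L^2$-continuous on $C_{\rm c}^\infty(b,\infty)$ for every $b>0$, and
\begin{equation}\label{tri}
\langle f,UG^*h\rangle+\sum_j\langle f,\psi_j\rangle\lambda_j(h)=0 .
\end{equation}
If $E_j\ge0$, then $\lambda_j=0$, and we set $e_j:=0$. If $E_j=-\kappa_j^2<0$, then $\lambda_j(h_u)=\e^{-\kappa_ju}\lambda_j(h)$ for $u>0$. So $\lambda_j=\langle e_j,\cdot\rangle$, where $e_j$ is a real multiple of $\e^{-\kappa_jx}$. Define
$$
L:=UG^*+\sum_j\psi_j\langle e_j,\cdot\rangle .
$$
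By \eqref{tri}, $L$ is lower triangular. Also $L-{\bf 1}\in\Sp_p$, because it differs from $-UR^*$ by a finite rank operator. So $L-{\bf 1}$ is quasinilpotent, and $L$ has a lower triangular inverse. Since $L$ is onto, no $e_j$ vanishes. Thus all $E_j$ are negative.

Set ${\bf 1}+T:=(L^*)^{-1}$ and
$$
\Gamma:={\bf 1}-L^*L={\bf 1}-GG^*-\sum_je_j\langle e_j,\cdot\rangle .
$$
The operator ${\bf 1}-GG^*$ has the real kernel $\widehat s(x+y)/2\pi$, so $\Gamma$ is a Hankel operator. The identities $L^*U=G$ and $({\bf 1}+T)({\bf 1}-\Gamma)=L$ give all the assertions except \eqref{inter}.

The definition of $L$ shows that $-(L^*u)''=L^*Hu$ for $u$ in the domain of $H$. Given $f$, the function $g:=({\bf 1}+T)(-f'')$ vanishes for large $x$. Let $u$ be the solution of $\tau u=g$ which vanishes for large $x$. Modify $u$ on $(0,\varepsilon)$ so that it lies in the domain of $H$. By triangularity, $(L^*u-f)''=0$ on $(\varepsilon,\infty)$. As $L^*u-f$ vanishes for large $x$, we get $L^*u=f$ on $(\varepsilon,\infty)$, and so $u=({\bf 1}+T)f$ there. Since $\varepsilon$ is arbitrary, \eqref{inter} follows.
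\end{proof}

As $W_-$ is an isometry whose cokernel is spanned by the $\psi_j$, we obtain the index form of Levinson's theorem.

\begin{corollary}
Under condition {\rm(a)}, the wave operators are complete and $H$ has no singular continuous spectrum. It has a finite number $N$ of eigenvalues, all negative, and
$$
\Index\bigl({\bf 1}+\phi(A)(S-{\bf 1})\bigr)=-N .
$$
\end{corollary}

Under \eqref{power}, this index is computed as a winding number in \cite[Sect.~4]{I}.

\section{Analysis of the remainder term}

In this section we prove the equivalences in Theorem \ref{main}.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Take $T$ and $\Gamma$ from Proposition \ref{transf}, and $x_0$, $Z$, $\mu_x$ from Lemma \ref{march}. Since $T=\T(({\bf 1}+T)\Gamma)$, uniqueness gives $Z=P_{x_0}T$. Put
\begin{equation}\label{theta}
\theta(x,\zeta):=\e^{i\zeta x}\bigl(1+\mu_x(\zeta)\bigr),\qquad x\ge x_0 .
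\end{equation}
By \eqref{symbol} and \eqref{inter}, for each $\chi\in C_{\rm c}^\infty(x_0,\infty)$ the function
$$
k\longmapsto\int\theta(x,k)\bigl[(\tau-k^2)\chi\bigr](x)\d x
$$
annihilates every $g$ with $\widehat g\in C_{\rm c}^\infty(\R)$. It therefore vanishes a.e., and so does its extension to $\C_+$, which belongs to $N^+$. Using a countable dense set of $\chi$, we see that $\theta(\cdot,\zeta)$ solves $\tau u=\zeta^2u$ for all $\zeta\in\C_+$ and for a.e.\ real $\zeta$. We continue these solutions to $[0,\infty)$.

For $\zeta\in\C_+$ the solution is square integrable. We are in the limit point case, because $H$ has continuous spectrum. Hence $\theta'(0,\zeta)=M(\zeta^2)\theta(0,\zeta)$. The Cauchy data at $0$ can be recovered from two integrals $\int\theta\chi\d x$, through a linear system whose coefficients are continuous in $\zeta$. So this relation passes to nontangential boundary values.

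Next, \eqref{fact} and \eqref{symbol} give $k\varphi/|w|=\Im(\e^{-i\eta}\theta)$ for $x>x_0$, hence for all $x$. Evaluating at $x=0$ shows that $t:=\e^{-i\eta}\theta(0,k)$ is real. Differentiating there and using \eqref{density} gives $k/|w|=tk/|w|^2$, so $t=|w|$. Consequently $\Im(\overline\theta\theta')=|w|^2\,\Im M=k$. Finally, $\|\mu_x\|_p\in\M_p$ and \eqref{local} show that $\theta-\e^{ikx}\in L^p(\R_+\times\R_+)$.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Write $\theta=\e^{ikx}(1+\mu_x)$ and $n(x):=\|\mu_x\|_{L^p(\R_+)}$. By \eqref{wedge}, $|\Delta|\le|\mu_x|+|\mu_y|+|\mu_x\mu_y|$. So for each $k$, either $|\Delta|\le2|\mu_x|+2|\mu_y|$ or $|\Delta|^2\le2\|\Delta\|_\infty|\mu_x\mu_y|$. For $x<y<2x$, \eqref{bern} then gives
$$
\|\Delta\|_p\le C\bigl(n(x)+n(y)\bigr)+C\bigl(x^{1/p}\|\Delta\|_p\,n(x)n(y)\bigr)^{1/2}.
$$
As $\|\Delta\|_p$ is finite, $\|\Delta\|_p\le C\bigl(n(x)+n(y)+x^{1/p}n(x)n(y)\bigr)$. The integral in (c) is therefore at most $C(\|n\|_p^p+\|n\|_p^{2p})$.
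\end{proof}

For the remaining implication we assume (c). Let $\ell_j:=2^{j/2}$, $I_j:=[\ell_j,2\ell_j]$ and, for $k\ge0$, $r_j:=\min(\ell_j,1/k)$. We write $\|\cdot\|_j$ for the $L^p$ norm on $I_j$, or on $I_j^2$, with respect to normalized Lebesgue measure. Let $\Phi_0$ be the function $\Phi$ for $v=0$, and set
$$
\epsilon_j(k):=r_j^{-1}\|\Phi-\Phi_0\|_j,\qquad \nu_j^p:=\ell_j^{-1}\iint_{I_j^2}\|\Delta(x,y,\cdot)\|_p^p\d x\d y .
$$
From (c) and \eqref{bern} we have
\begin{equation}\label{eps}
\sum_{j\ge0}\nu_j^p<\infty,\qquad\sup_{k\ge0}\epsilon_j(k)+\ell_j^{1/p}\|\epsilon_j\|_{L^p(\R_+)}\le C\nu_j .
\end{equation}
A \emph{free solution} is a solution of $-f''=k^2f$. For such $f$ put $|f|_j^2:=|f(0)|^2+r_j^2|f'(0)|^2$. This norm is nondecreasing in $j$. Uniformly in $j$ and $k$, it is equivalent to $\|f\|_j$ and to the normalized $L^p$ norm on either of the intervals $I_j\cap I_{j\pm1}$.

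\begin{lemma}\label{approx}
There are $j_0$ and $C$ with the following property. For every $k\ge0$, every solution $u$ of $\tau u=k^2u$ and every $j\ge j_0$, there is a free solution $f_j$, real if $u$ is real, such that
\begin{equation}\label{close}
\|u-f_j\|_j\le C\epsilon_j|f_j|_j .
\end{equation}
Any free solutions satisfying \eqref{close} also satisfy
\begin{equation}\label{step}
|f_j-f_{j+1}|_j\le C'(\epsilon_j+\epsilon_{j+1})|f_{j+1}|_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
The space of solutions is two-dimensional, so
$$
u(x)\Phi(y,z)=u(y)\Phi(x,z)-u(z)\Phi(x,y).
$$
Multiply by $r_j^{-2}\Phi_0(y,z)$ and average over $y,z\in I_j$. On $I_j^2$ we have $|\Phi_0|\le r_j$, and the mean of $\Phi_0^2$ is at least $cr_j^2$ for an absolute constant $c>0$. The left side thus becomes $u(x)$ times a number which is at least $c-\epsilon_j$. If we replace $\Phi$ by $\Phi_0$ on the right, we obtain a free solution, and the error has norm at most $2\epsilon_j\|u\|_j$. Since $\epsilon_j\to0$ uniformly in $k$, \eqref{close} follows for large $j$.

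On $I_j\cap I_{j+1}$, \eqref{close} gives $|f_j-f_{j+1}|_j\le C(\epsilon_j|f_j|_j+\epsilon_{j+1}|f_{j+1}|_{j+1})$. For large $j$ this implies \eqref{step}.
\end{proof}

\begin{lemma}\label{nonosc}
The negative spectrum of $H$ is a finite set.
\end{lemma}

\begin{proof}
By Sturm's oscillation theorem, it suffices to show that a real solution $u\not\equiv0$ of $\tau u=0$ has finitely many zeros. By \eqref{step}, the lines spanned by $(f_j(0),\ell_jf_j'(0))$ satisfy the hypothesis of Lemma \ref{orbit} with $\lambda=\sqrt2$. So $f_j/|f_j|_j$ is uniformly close on $I_j$ to $\pm1$ or to $\pm x/\ell_j$. By \eqref{close}, $u$ has one sign on a subset of $I_j$ whose relative measure tends to $1$.

By Chebyshev's inequality, for large $j$ we can choose $x$ in the first tenth and $y$ in the last tenth of $I_j$ such that $u(x)u(y)>0$ and $\ell_j^{1/p}\|\Delta(x,y,\cdot)\|_p\le C\nu_j$. Then \eqref{bern} gives $|\Delta(x,y,i\kappa)|\le\frac12\sinh\kappa(y-x)$ for all $\kappa>0$. Hence $\Phi(x,y,i\kappa)\ne0$ for $\kappa\ge0$, which means that the Dirichlet problem on $[x,y]$ has only positive eigenvalues. So $u$ has at most one zero in $[x,y]$. It has none, because $u(x)u(y)>0$. The intervals $[1.1\,\ell_j,1.9\,\ell_j]$ cover a half-line, and the lemma follows.
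\end{proof}

\begin{lemma}\label{jost}
There are solutions $\theta(x,\zeta)=\e^{i\zeta x}(1+\mu_x(\zeta))$ of $\tau u=\zeta^2u$, for $\zeta\in\C_+$ and for a.e.\ real $\zeta$, such that $\mu_x\in\HH^p$ and $J\mu_x=\overline{\mu_x}$ for all $x\ge0$, and $\int_0^\infty\|\mu_x\|_p^p\d x<\infty$. They satisfy
\begin{equation}\label{weylsol}
\Im(\overline\theta\theta')=k\quad\text{for a.e.\ real }k,\qquad\theta'(0,\zeta)=M(\zeta^2)\theta(0,\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Choose real $\chi_n\in C_{\rm c}^\infty(I_n)$ with $\int\chi_n=1$ and $|\chi_n|+\ell_n|\chi_n'|\le C/\ell_n$. Define the solution
$$
\theta^n(x,\zeta):=\int\bigl(2i\zeta\chi_n(y)+\chi_n'(y)\bigr)\e^{i\zeta y}\Phi(y,x,\zeta)\d y .
$$
With $\Phi_0$ in place of $\Phi$, the integral equals $e(x):=\e^{i\zeta x}$. For $\zeta=k>0$ we therefore have $\|\theta^n-e\|_n\le C\epsilon_n$, and we may take $f_n=e$ in \eqref{close}.

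Put $d_j:=|f_j-e|_j$ and $\epsilon_j':=C'(\epsilon_j+\epsilon_{j+1})$. Since $|e|_j\le2$, \eqref{step} gives $2+d_j\le(1+\epsilon_j')(2+d_{j+1})$, with $d_n=0$. Increase $j_0$ so that $1+\epsilon_j'\le\gamma$ for all $j\ge j_0$ and all $k$, where $\gamma<2^{1/2p}$. For $j_0\le j\le n$ we obtain
$$
d_j\le2\sum_{i\ge j}\gamma^{i-j}\epsilon_i',\qquad\text{and so}\qquad\|\theta^n-e\|_j\le C\sum_{i\ge j}\gamma^{i-j}\epsilon_i .
$$
By \eqref{eps},
$$
\Bigl(\int_{I_j}\int_0^\infty|\theta^n-e|^p\d k\d x\Bigr)^{1/p}\le C\sum_{i\ge j}\bigl(\gamma2^{-1/2p}\bigr)^{i-j}\nu_i ,
$$
and the right side is $p$-summable in $j$.

Let $\mu^n_x:=\e^{-i\zeta x}\theta^n-1$, and note that $J\mu_x^n=\overline{\mu^n_x}$. The functions $\mu_x^n$ for $x\le\ell_n$, and $(\theta^{n\prime}(0,\zeta)-i\zeta)/(\zeta+i)$, belong to $\HH^\infty$. By the last estimate and \eqref{local}, they are bounded in $\HH^p$ as $n\to\infty$, and $\int_0^{\ell_n}\|\mu_x^n\|_p^p\d x\le C$. Along a subsequence, the Cauchy data of $\theta^n$ at $0$ converge in $\C_+$. Let $\theta$ be the solution with the limiting data, and take boundary values for real $\zeta$. Then $\mu^n_x\to\mu_x$ weakly in $\HH^p$ for every $x$, and Fatou's lemma gives $\int_0^\infty\|\mu_x\|_p^p\d x<\infty$.

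For a.e.\ $k$ the function $x\mapsto\mu_x(k)$ is in $L^p$. By \eqref{wedge}, $\Im(\overline\theta\theta')\Phi-\sin k(y-x)$ then tends to $0$ in the mean over $I_j^2$. So does $k\Phi-\sin k(y-x)$, whence $\Im(\overline\theta\theta')=k$.

Let $\zeta\in\C_+$ with $\zeta^2\notin\sigma(H)$, and $\psi:=\xi+M\varphi\in L^2$. Since $x\mapsto\mu_x(\zeta)$ is in $L^p$, the solution $\theta$ is nontrivial and $\int_{I_j}|\theta|\le C\e^{-c\ell_j}$. If $\theta$ and $\psi$ were independent, $\Phi$ would be a multiple of $\theta(x)\psi(y)-\psi(x)\theta(y)$, and would tend to $0$ in $L^1(I_j^2)$. But \eqref{bern} and Chebyshev's inequality show that $|\zeta\Phi|\ge1$ on half of $I_j^2$ for large $j$. So $\theta$ is a multiple of $\psi$.
\end{proof}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
Put $w:=\theta(0,\cdot)\in1+\HH^p$ and $w_1:=\theta'(0,\cdot)$. By \eqref{weylsol}, $w$ satisfies \eqref{density}, and for real $k$
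\begin{equation}\label{regjost}
2ik\varphi=\overline w\,\theta-w\,\overline\theta .
\end{equation}
The functions $w$ and $w_1$ have no common zero in $\C_+$. So the zeros of $w$ there are the poles of $M(\zeta^2)$. They are simple and, by Lemma \ref{nonosc}, form a finite set $\{i\kappa_j\}$. Let $B$ be the corresponding Blaschke product.

We show that $B/w\in N^+$. Up to a rational function with poles $\pm i\kappa_j$, $M(\zeta^2)$ equals
$$
\frac{\zeta^2+1}{\zeta}\int_{[0,\infty)}\frac{\zeta}{E-\zeta^2}\,\frac{\mathrm d\varrho(E)}{E+1},
$$
and the integral has nonnegative imaginary part in $\C_+$. Hence
$$
B\e^{2i\zeta x}(1+\mu_x)/w=B\e^{i\zeta x}(\xi+M\varphi)\in N^+ .
$$
Let $\Sigma$ be the singular inner factor of $w$. It has no mass at infinity, since $w(it)\to1$ as $t\to\infty$. Therefore $\Sigma$ divides $1+\mu_x$ for every $x$, which gives $|1+\mu_x(i)|\le|\Sigma(i)|(1+C\|\mu_x\|_p)$. Along a sequence with $\|\mu_x\|_p\to0$ we find $|\Sigma(i)|=1$. So $w/B$ is outer.

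Now define
$$
r(\zeta):=1-\sum_j\frac{2\kappa_j}{w_1(i\kappa_j)\dot w(i\kappa_j)}\,\frac1{\zeta-i\kappa_j},\qquad\sigma:=s-r,
$$
where the dot denotes $\partial_\zeta$. Then $J\sigma=\overline\sigma$, and $\sigma\in L^p\cap L^\infty$ because $|s-1|\le2|w-1|$. Since $\theta=w_1\varphi$ at $\zeta=i\kappa_j$, the poles cancel in
$$
\Psi:=2i\zeta\e^{i\zeta x}\varphi(x,\zeta)/w+1-\e^{2i\zeta x}(1+\mu_x)\,r ,
$$
and thus $\Psi\in N^+$. By \eqref{regjost}, its boundary values are $\e^{2ikx}\sigma(1+\mu_x)-J\mu_x\in L^p$. So $\Psi\in\HH^p$, and applying $J\Pi_-$ yields $\mu_x=b_x+\Gamma_x\mu_x$ for all $x>0$.

In particular $\|b_x\|_p\le C\|\mu_x\|_p$, so $\Gamma\in\Sp_p$ by \eqref{peller}. By \eqref{regjost}, $R(x,k)=\sqrt{2/\pi}\,\Im(\e^{ikx-i\eta}\mu_x)$. Lemma \ref{march} then gives $P_{x_0}R=ZG\in\Sp_p$. Lemmas \ref{near} and \ref{stat} complete the proof.
\end{proof}

\section{Explicit conditions on the potential}

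We begin by recovering the potential from $T$. The next lemma contains the last assertion of Theorem \ref{main}.

\begin{lemma}\label{diag}
If {\rm(a)} holds with $p=2$, then $v=-V'$ with $\int_0^\infty xV^2\d x<\infty$. If it holds with $p=1$, then $v=0$.
\end{lemma}

\begin{proof}
The operators $T$ and $\Gamma$ of Proposition \ref{transf} are Hilbert--Schmidt, so $\int_0^\infty tF(t)^2\d t<\infty$. Hence $\Theta(x):=\int_{2x}^\infty F^2$ is integrable and $x\Theta(x)$ is bounded. The kernel of $T$ satisfies \eqref{kerneq} for a.e.\ $y>x>0$. By \eqref{fact}, ${\bf 1}-\Gamma\ge c>0$, and therefore $\|T(x,\cdot)\|_2^2\le C\Theta(x)$. Define
$$
V(x):=2F(2x)+2\int_x^\infty T(x,z)F(z+x)\d z .
$$
Then $|V(x)-2F(2x)|\le C\Theta(x)$, so $\int_0^\infty xV^2\d x<\infty$. By \eqref{kerneq} and the continuity of translations in $L^2$,
\begin{equation}\label{trace}
T(\cdot,\cdot+u)\to V/2\quad\text{in }L^1_{\rm loc}(0,\infty)\text{ as }u\downarrow0 .
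\end{equation}

Since $T$ is bounded from $L^2$ to $L^\infty_{\rm loc}(0,\infty)$, \eqref{inter} extends to $f=\e^{-tx}$ for $t>0$. Thus $\mu(x):=\int_0^\infty T(x,x+u)\e^{-tu}\d u$ satisfies
\begin{equation}\label{mueq}
\mu''-2t\mu'=v(1+\mu).
\end{equation}
As $t\to\infty$, $\mu\to0$ locally uniformly, while $2t\mu\to V$ in $L^1_{\rm loc}$ by \eqref{trace}. Hence $v=-V'$.

If $K\in\Sp_1$, then $T\in\Sp_1$. Writing $T$ as a product of two Hilbert--Schmidt operators, we see that $u\mapsto T(\cdot,\cdot+u)$ has a continuous version from $\R$ to $L^1$. It vanishes for $u<0$, so \eqref{trace} gives $V=0$.
\end{proof}

We shall use three properties of $\B_p$.
\begin{itemize}
\item[(B1)] $f\in\B_2$ means $\int^\infty xf^2\d x<\infty$, and $\B_p\subset\B_2$ for $p\le2$. This follows from Plancherel's theorem and Nikolskii's inequality.
\item[(B2)] For $f\in L^2$, put $f^\sharp_x(k):=\int_x^\infty f(y)\e^{2iky}\d y$. Then $f\in\B_p$ if and only if $\|f_x^\sharp\|_p\in\M_p$. The reason is the same as for \eqref{peller}.
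\item[(B3)] A monotone $f$ is in $\B_p$ if and only if $\int^\infty x^{p-1}|f|^p\d x<\infty$. Indeed, the $j$-th Fourier integral is at most $C\min(2^j,1/|k|)\max|f|$, and it is at least $c2^j\min|f|$ for $|k|\le2^{-j-1}$. The extrema are taken over $[2^j,2^{j+1}]$.
\end{itemize}
The next two lemmas carry out the classical reduction to a Krein system through a Riccati equation; compare \cite{D} and \cite[Ch.~XI]{Ha}.

\begin{lemma}\label{ric}
Let $v=-V'$ with $x\int_x^\infty V^2\to0$. Then, for large $x$, there is a real function $a$ such that $v=a^2-a'$ and
$$
V=a+Q,\qquad Q(x):=\int_x^\infty a^2,\qquad\frac14\int_x^\infty V^2\le Q(x)\le4\int_x^\infty V^2 .
$$
\end{lemma}

\begin{proof}
Let $\|f\|_*:=\sup_{x\ge x_0}x^{1/2}\|f\|_{L^2(x,\infty)}$, with $x_0$ so large that $\|V\|_*\le1/8$. We have $\|\int_\cdot^\infty fg\|_*\le\|f\|_*\|g\|_*$. So $a\mapsto V-\int_\cdot^\infty a^2$ is a contraction of the ball of radius $1/4$. For its fixed point, $Q(y)\le\min(Q(x),1/(16y))$ when $y\ge x$, and thus $\int_x^\infty Q^2\le Q(x)/8$. This says $\|V-a\|_{L^2(x,\infty)}\le\frac12\|a\|_{L^2(x,\infty)}$, which gives the inequalities.
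\end{proof}

\begin{lemma}\label{krein}
Suppose that $v=a^2-a'$ for large $x$, where $a$ is real and $x\int_x^\infty a^2\to0$. Then {\rm(a)} holds if and only if $a\in\B_p$.
\end{lemma}

\begin{proof}
Given $\delta>0$, we have $\int_x^{2x}|a|\le\delta$ for large $x$. For nonincreasing $g\ge0$ it follows that $\int_x^\infty|a|g\le\delta\sum_{n\ge0}g(2^nx)$. For small $\delta$, the right side is a contraction both for the norm $\sup x^{1/2}g$ and for the $L^p$ norm. Hence the system
\begin{equation}\label{sys}
\alpha_x=\int_x^\infty a(y)\beta_y\d y,\qquad\e^{2ikx}\beta_x=a^\sharp_x+\int_x^\infty a(y)\e^{2iky}\alpha_y\d y
\end{equation}
has a solution with values in $L^2(\R,\mathrm dk)$ and norm $O(x^{-1/2})$, given by a Neumann series. If $a\in\B_p$, the same series and (B2) show that $\|\alpha_x\|_p+\|\beta_x\|_p\in\M_p$.

For a.e.\ $k$, differentiating \eqref{sys} shows that $\theta:=\e^{ikx}(1+\alpha+\beta)$ satisfies
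$$
\theta'+a\theta=ik\e^{ikx}(1+\alpha-\beta),\qquad\tau\theta=k^2\theta .
$$
The constant $\Im(\overline\theta\theta')=k(|1+\alpha|^2-|\beta|^2)$ equals $k$, because $\alpha,\beta\to0$ a.e.\ along a sequence. So if $a\in\B_p$, then (b) holds, in view of \eqref{local}.

Conversely, assume (a), and consider the solution \eqref{theta}. For a.e.\ $k>0$, both this solution and the one just constructed differ from $\e^{ikx}$ by a function whose mean modulus over $[2^j,2^{j+1}]$ tends to $0$. The former is a linear combination of the latter and its conjugate, so they coincide. Thus $\alpha_x+\beta_x=\mu_x$, and $\|\mu_x\|_p\in\M_p$. The first equation in \eqref{sys} becomes $\alpha_x=\int_x^\infty a(y)(\mu_y-\alpha_y)\d y$, and its Neumann series gives $\|\alpha_x\|_p\in\M_p$. Then $\|\beta_x\|_p\in\M_p$, and the second equation gives $\|a^\sharp_x\|_p\in\M_p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{explicit} and \ref{HS}]
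(i) By Lemma \ref{diag} and (B1), either condition implies that $v=-V'$ with $\int_0^\infty xV^2\d x<\infty$. Such a $V$ is unique, and Lemma \ref{ric} applies to it. The function $Q$ is integrable near infinity and $xQ$ is bounded, so $Q\in\B_p$ by (B3). Hence $V\in\B_p$ if and only if $a\in\B_p$, and Lemma \ref{krein} concludes. For $p=2$ this is Theorem \ref{HS}.

(ii) Let $q(x):=\int_x^\infty|v|$, and suppose that $xq\in L^p((1,\infty),\mathrm dx/x)$. Then $xq\to0$, and $V:=\int_\cdot^\infty v$ is in $\B_p$ by (B3). In Lemma \ref{ric} we have
$$
xQ(x)\le C\int_1^\infty(tx)\,q(tx)\,t^{-2}\d t ,
$$
so $Q\in\B_p$ by Minkowski's inequality and (B3). Thus $a\in\B_p$, and (a) holds.

Conversely, assume (a). For $\mu_x$ as in \eqref{theta}, the function $\mu(x):=\mu_x(i/\ell)$ satisfies \eqref{mueq} with $t=1/\ell$. Let $g\in L^p$ be a nonincreasing majorant of $\|\mu_x\|_p$. For large $\ell$ and $x\ge\ell/2$,
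$$
|\mu(x)|\le\varepsilon(\ell):=C\ell^{1/p}g(\ell/2).
$$
Here $\varepsilon(\ell)\to0$ and $\varepsilon\in L^p(\mathrm d\ell/\ell)$ near infinity. Test \eqref{mueq} against $\chi(x/\ell)$, where $0\le\chi\in C_{\rm c}^\infty(\frac12,4)$ equals $1$ on $[1,2]$. Since $v$ has constant sign, we get $\ell\int_\ell^{2\ell}|v|\le C\varepsilon(\ell)$. Hence $xq(x)\le C\sum_{n\ge0}2^{-n}\varepsilon(2^nx)$, which is in $L^p(\mathrm dx/x)$ near infinity.

(iii) For large $x$ let $g(x):=\sin(\sqrt x)/(x\ln\ln x)$. By van der Corput's second derivative test, the Fourier integral of $g$ over $[2^j,2^{j+1}]$ is $O(2^{-j/4})$ uniformly in $k$. Its $L^2$ norm is $O(2^{-j/2})$. So $g\in\B_p$ for all $p>2$. On the other hand, $x\int_x^\infty g^2\asymp(\ln\ln x)^{-2}$. By (B3), the function $\int_\cdot^\infty g^2+c$ is not in $\B_p$ for any $p$ and any constant $c$.

For $v=g^2-g'$, Lemma \ref{krein} gives (a) for all $p>2$. Yet no primitive $g+\int_\cdot^\infty g^2+c$ of $-v$ is in $\B_p$. For $v=-g'$ we have $V=g\in\B_p$ for all $p>2$. Yet $Q\notin\B_p$ by Lemma \ref{ric} and (B3), so $a\notin\B_p$ and (a) fails. Both potentials are $O(x^{-3/2})$.
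\end{proof}

\section{Singular values of the remainder term}

Assume now that $\int_0^\infty(1+x)|v|\d x<\infty$, and put $V(x):=\int_x^\infty v$. The classical Jost solution \cite[Ch.~4]{Y} satisfies
$$
\theta(x,k)=\e^{ikx}+\int_x^\infty\frac{\sin k(y-x)}{k}v(y)\theta(y,k)\d y,
$$
and $|\theta(x,k)-\e^{ikx}|\le C\int_x^\infty\min(y,1/k)|v(y)|\d y$. Lemma \ref{stat} holds with $w=\theta(0,\cdot)$, and $U=\sqrt{2/\pi}\,\Im(\e^{-i\eta}\theta)$. Consequently $U(x,k)=\sqrt{2/\pi}\sin kx+O(1/(1+k))$ uniformly in $x$, and
\begin{equation}\label{Rprime}
\|R(x,\cdot)\|_2\le C\int_x^\infty y^{1/2}|v(y)|\d y,\qquad R'(x,k)=-\int_x^\infty\cos k(y-x)\,v(y)U(y,k)\d y,
\end{equation}
where $R':=\partial_xR$. As $U$ is a bounded function, Plancherel's theorem for each fixed $y$ gives $\|P_xR'\|\le C\int_x^\infty|v|$.

\begin{proof}[Proof of Theorem \ref{weyl}]
We first consider $x\in(0,b)$. In \eqref{Rprime}, replace $U(y,k)$ by $\sqrt{2/\pi}\sin ky$ and use $2\cos k(y-x)\sin ky=\sin kx+\sin k(2y-x)$. Up to a Hilbert--Schmidt operator, this gives
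$$
1_{(0,b)}R'\F_s=-1_{(0,b)}\bigl(\tfrac12V+Y_v\bigr),\qquad Y_v(x,t):=\tfrac14v\bigl(\tfrac{x+t}2\bigr)1_{\{t>x\}}.
$$
Schur's test gives $\|Y_v\|\le\frac12\|v\|_1$, and $Y_v$ is Hilbert--Schmidt when $v$ is continuous with compact support. So $Y_v$ is compact.

Let $\J$ be the integration operator $f\mapsto\int_0^xf$ on $L^2(0,b)$, for which $s_n(\J)\sim b/(\pi n)$. Then $1_{(0,b)}R\F_s$ equals $-\frac12\J V$, plus an operator of rank at most one, plus $\J$ times a compact operator. The last two terms have singular values $o(1/n)$. Moreover $ns_n(\J V)\to\frac1\pi\int_0^b|V|$. This is clear for step functions, where $\J V$ is a finite rank perturbation of a direct sum of multiples of integration operators, and it follows for continuous $V$ by uniform approximation. By Ky Fan's inequalities,
\begin{equation}\label{loclim}
\lim_{n\to\infty}ns_n(1_{(0,b)}R)=\frac1{2\pi}\int_0^b|V|\d x .
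\end{equation}

It remains to control the tail. Let $R_j:=1_{[2^j,2^{j+1}]}R$, and write $R(x,\cdot)=R(2^j,\cdot)+\int_{2^j}^xR'$. The bounds above give
$$
s_n(R_j)\le\frac{\omega_j}n,\qquad\omega_j:=C2^{j/2}\int_{2^j}^\infty y^{1/2}|v(y)|\d y,\qquad\sum_{j\ge0}\omega_j<\infty .
$$
Fix $m$ and put $\omega:=\sum_{j\ge m}\omega_j$; if $\omega=0$ there is no tail. For $t>0$, split the singular value decomposition of $R_j$ into a part of rank at most $\omega_j/t$ and a part whose squared Hilbert--Schmidt norm is at most $C\omega_jt$. The ranges of the $R_j$ are mutually orthogonal. So $P_{2^m}R$ is the sum of an operator of rank at most $\omega/t$ and an operator whose squared Hilbert--Schmidt norm is at most $C\omega t$. Taking $t=\omega/n$, we get $s_{2n}(P_{2^m}R)\le C\omega/n$. Since $\omega\to0$ as $m\to\infty$, the theorem follows from \eqref{loclim} with $b=2^m$ and Ky Fan's inequalities.
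\end{proof}

\end{document}
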